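\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bU}{\mathbf U}
\newcommand{\dS}{\mathsf d_\Sigma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sp}{\mathbb S^{m-1}_+}
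\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal density at contact points]{The Optimal Density at Contact Points for a Cooperative System with a Degenerate Bernoulli Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider local minimizers $\bu:D\subset\R^n\to\R^m_+$ of
\[
J(\bu)=\int_D\bigl(|\nabla\bu|^2+\dist(x,\Sigma)^{2\gamma}\chi_{\{|\bu|>0\}}\bigr)\dd x,
\]
where $\Sigma$ is a $C^{1,\rm Dini}$ hypersurface. Du, Yang and Yang proved that, where the free boundary meets $\Sigma$, the weighted density is either zero or bounded below. We show that it is never zero, and we find the optimal lower bound for all $n$, $m$ and $\gamma$. The bound is explicit, isolated, and attained only by a wedge. Zero density is excluded for every porous set $\Sigma$, by a non-degeneracy estimate for weights whose logarithm lies in $L^q$, in the sharp range $q>n-1$.

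In the plane we prove that only single and double wedges can be minimizing cones. For $m\ge2$, double wedges and branching points occur if and only if $\gamma\ge1/2$. We deduce a structure theorem for the whole contact set.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

The integers $n\ge2$, $m\ge1$ and the exponent $\gamma>0$ are fixed.
\begin{itemize}
\item $p:=1+\gamma$, \ $\beta:=\pi/(2p)$, \ $\kappa:=p^{-1}\sin^\gamma\beta$;
\item $T:=\{x_n=0\}$; \ $(\rho,\phi)$: the polar coordinates $x_1+ix_n=\rho e^{i\phi}$, $|\phi|\le\pi$;
\item $\Sp$: the unit vectors of $\R^m$ with nonnegative entries;
\item $\dS:=\dist(\cdot,\Sigma)$; \ $|E|$: the Lebesgue measure of $E$; \ $B_r:=B_r(0)$;
\item $\Omega_\bu:=\{|\bu|>0\}$; \ $\Gamma_\Sigma(\bu):=\partial\Omega_\bu\cap\Sigma\cap D$, the set of contact points;
\item $\bu_{x,r}(y):=r^{-p}\bu(x+ry)$; \ $\wedge$, $\vee$: componentwise minimum and maximum.
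\end{itemize}

\section{Introduction and Main Results}

\subsection{Introduction to the variational problem}

Given a bounded open set $D\subset\R^n$ and a bounded weight $Q\ge0$, consider
\begin{equation}\label{eq:J}
J(\bu;D)=J_Q(\bu;D):=\int_D\bigl(|\nabla\bu|^2+Q^2\chi_{\Omega_\bu}\bigr)\dd x,\qquad \bu\in W^{1,2}(D;\R^m_+).
\end{equation}
We call $\bu$ a \emph{local minimizer} if there is $\varepsilon_0>0$ such that $J(\bu;D)\le J(\bv;D)$ for all nonnegative $\bv\in\bu+W^{1,2}_0$ with $\|\nabla(\bu-\bv)\|_{L^2}^2+\|\chi_{\Omega_\bu}-\chi_{\Omega_\bv}\|_{L^1}<\varepsilon_0$.

For weights bounded away from zero, the scalar theory is due to Alt and Caffarelli \cite{AC81}, and the theory for systems to Caffarelli, Shahgholian and Yeressian \cite{CSY18}. Vanishing weights arise at stagnation points of water waves, where $n=2$ and $Q^2=|x_2|$; see \cite{VW11}. Du, Yang and Yang \cite{DYY26} studied the system with
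\begin{equation}\label{eq:Q}
Q=\dS^\gamma,\qquad\Sigma\text{ a closed embedded }C^{1,\rm Dini}\text{ hypersurface}.
\end{equation}
This is our setting unless we say otherwise. Their main result, Theorem~I of \cite{DYY26}, concerns the weighted density
\[
\Theta_\Sigma(\bu;x_0,r):=r^{-n-2\gamma}\int_{B_r(x_0)}\dS^{2\gamma}\chi_{\Omega_\bu}\dd x .
\]
It states that at every contact point the limit as $r\to0^+$ exists, and that
\begin{equation}\label{eq:oldgap}
\Theta_\Sigma(\bu;x_0,0^+)\in\{0\}\cup[\theta_1,\theta_2],\qquad\theta_2:=\int_{B_1}|x_n|^{2\gamma}\dd x,
\end{equation}
for some $\theta_1(n,\gamma)>0$. Points of density zero are called \emph{degenerate}, and the structure theory of \cite{DYY26} applies only to the other points. In the plane, \cite{DYY26} lists six candidates for blow-up limits when $\gamma\le1$ and fifteen when $\gamma>1$, without deciding which of them occur. That paper also introduces branching points, but gives no example.

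We ask whether degenerate points exist, what the best constant $\theta_1$ is, and which planar candidates are minimizers.

\subsection{Main results}

Set
\begin{equation}\label{eq:wedge}
S:=\{\rho>0,\ |\phi|<\beta\},\qquad\Phi:=\kappa\rho^p\cos(p\phi)\chi_S,\qquad\check\Phi(x):=\Phi(-x).
\end{equation}

\begin{definition}
A \emph{wedge} is a map $\ba\,\Phi\circ O$, where $\ba\in\Sp$ and $O$ is an orthogonal map taking the relevant tangent plane of $\Sigma$ to $T$. Its \emph{edge} is $O^{-1}\{\rho=0\}$. A \emph{double wedge} is a map $\ba\Phi+\bb\check\Phi$ with $\ba,\bb\in\Sp$. A \emph{cone} is a nonzero $p$-homogeneous map that minimizes \eqref{eq:J} with $Q=|x_n|^\gamma$ in every ball.
\end{definition}

The weighted density of a wedge is
\[
\theta_*:=\int_{B_1\cap S}|x_n|^{2\gamma}\dd x=\theta_2\,\frac{\int_0^\beta\sin^{2\gamma}\phi\dd\phi}{\int_0^\pi\sin^{2\gamma}\phi\dd\phi}.
\]

\begin{maintheorem}[The optimal density]\label{thm:I}
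There is $\delta=\delta(n,\gamma)>0$ such that, for every local minimizer $\bu$ and every $x_0\in\Gamma_\Sigma(\bu)$,
\[
\Theta_\Sigma(\bu;x_0,0^+)\in\{\theta_*\}\cup[\theta_*+\delta,\theta_2].
\]
In particular, there are no degenerate points. The density equals $\theta_*$ if and only if one, equivalently every, blow-up limit at $x_0$ is a wedge. Wedges are global minimizers, so $\theta_*$ is the best constant for all $n$, $m$ and $\gamma$.
\end{maintheorem}

The absence of degenerate points needs no regularity of $\Sigma$. We call a closed set \emph{porous}, with constant $\sigma>0$, if every sufficiently small ball $B_r(x)$ contains a ball of radius $\sigma r$ that misses the set. Lipschitz submanifolds of any positive codimension are locally porous, which suffices for our local statements.

\begin{maintheorem}[Non-degeneracy for rough weights]\label{thm:II}
\leavevmode
\begin{enumerate}[(i)]
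\item For $q>n-1$ and $A>0$ there is $c=c(n,q,A)>0$ with the following property. Let $Q\ge0$ be bounded and measurable, let $\bu$ minimize $J_Q$ in $B_r(x)$, and let $\lambda>0$ satisfy
\[
r^{-n}\int_{B_r(x)}\Bigl(\log_+\frac\lambda Q\Bigr)^q\le A .
\]
Then $\sup_\cO|\bu|\ge c\lambda r$ for every component $\cO$ of $\Omega_\bu\cap B_r(x)$ that meets $B_{r/2}(x)$.
\item For $q=n-1$, statement \textup{(i)} is false.
\item Let $\Sigma$ be any closed porous set and $\bu$ a local minimizer with $Q=\dS^\gamma$. For $x_0\in\Gamma_\Sigma(\bu)$ and small $r$, we have $\Theta_\Sigma(\bu;x_0,r)\ge c$, and at most $C$ components of $\Omega_\bu\cap B_r(x_0)$ meet $B_{r/2}(x_0)$. Here $c,C>0$ depend only on $n,m,\gamma,\sigma$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Porosity at $x_0$ is necessary for the density bound in (iii), because $\Theta_\Sigma(\bu;x_0,r)\le|B_1|\,(r^{-1}\sup_{B_r(x_0)}\dS)^{2\gamma}$.
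\end{remark}

In the plane, the water wave exponent $\gamma=1/2$ turns out to be critical.

\begin{maintheorem}[Classification of planar cones]\label{thm:III}
Let $n=2$.
\begin{enumerate}[(i)]
\item Every wedge is a cone, and every cone is a wedge or a double wedge.
\item If $\gamma<1/2$, no double wedge is a cone.
\item If $\gamma\ge1/2$, there is $t_*(\gamma)\in[0,1]$, independent of $m$, such that $\ba\Phi+\bb\check\Phi$ is a cone if and only if $\ba\cdot\bb\le t_*(\gamma)$. Moreover,
\[
t_*(\tfrac12)=0,\qquad t_*(\gamma)\ge1+2\cos2\beta>0\ \text{ if }\tfrac12<\gamma<\tfrac34,\qquad t_*(\gamma)=1\ \text{ if }\gamma\ge\tfrac34,
\]
and $t_*(\gamma)\to0$ as $\gamma\downarrow1/2$.
\end{enumerate}
Hence, for $m\ge2$, the set of densities attained at contact points is exactly $\{\theta_*\}$ if $\gamma<1/2$, and $\{\theta_*,2\theta_*\}$ if $\gamma\ge1/2$.
\end{maintheorem}

Let $\Gamma_{\rm reg}$ be the set of contact points of density $\theta_*$, and $\Gamma_{\rm sing}:=\Gamma_\Sigma(\bu)\setminus\Gamma_{\rm reg}$. Following \cite{DYY26}, let $\mathscr C_\bu(x_0;r)$ be the family of components of $\Omega_\bu\cap B_r(x_0)$ that have $x_0$ on their boundary. The point $x_0$ is a \emph{branching point} if there are $i\ne j$ such that, for all small $r$, each of $u_i,u_j$ is positive on some member of this family, and $\partial\{u_i>0\}$ differs from $\partial\{u_j>0\}$ in $B_r(x_0)$.

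\begin{maintheorem}[Structure of the contact set]\label{thm:IV}
Let $\bu$ be a local minimizer.
\begin{enumerate}[(i)]
\item The whole of $\Gamma_\Sigma(\bu)$ is countably $(n-2)$-rectifiable, with locally finite $\cH^{n-2}$-measure. Its subset $\Gamma_{\rm reg}$ is relatively open and is a topological $(n-2)$-manifold.
\item For $x_0\in\Gamma_\Sigma(\bu)$ and small $r$, we have $1\le\#\mathscr C_\bu(x_0;r)\le\Theta_\Sigma(\bu;x_0,0^+)/\theta_*$. Branching points have density at least $2\theta_*$.
\item If $\gamma<1/2$, then $\dim_\cH\Gamma_{\rm sing}\le n-3$, and $\Gamma_{\rm sing}=\varnothing$ when $n=2$. If $\gamma\ge1/2$ and $m\ge2$, there is a global minimizer with an $(n-2)$-plane of branching points.
\item For $K\subset\subset D$ there are $C,R_0>0$ such that $\cH^{n-1}(\partial\Omega_\bu\cap B_R(x_0))\le CR^{n-1}$ for all $x_0\in\Sigma\cap K$ and $R<R_0$.
\end{enumerate}
\end{maintheorem}

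Part (ii) shows that the standing hypothesis $\mathscr C_\bu(x_0;r)\ne\varnothing$ of \cite{DYY26} always holds. Part (iv) removes both the logarithm and the excluded neighborhood of $\Sigma$ from Theorem~V of \cite{DYY26}.

\subsection{Remarks on earlier work and on what remains open}

For $m=1$ and $C^{1,\alpha}$ submanifolds, McCurdy \cite{McC24} proved the dichotomy \eqref{eq:oldgap} and showed that $\Omega_u$ has locally finite perimeter. McCurdy and Naples \cite{MN22} excluded degenerate points when $m=1$ and $\Sigma$ is an affine plane. Theorem~\ref{thm:II} extends their result to systems and to rough sets by a different method. The optimal constant and the threshold $\gamma=1/2$ appear to be new even for a flat $\Sigma$.

Several of our tools are borrowed. The iteration behind Theorem~\ref{thm:II} adapts Domar's argument on subharmonic minorants \cite{Dom57}. The instability of the Stokes corner, which is the case $\gamma=1/2$ of Lemma~\ref{lem:stokes}, is due to Weiss and Zhang \cite{WZ12}. Foliations by supersolutions were used to prove minimality of a Bernoulli cone by De Silva and Jerison \cite{DJ09}. One-sided perturbations of cones go back to Hardt and Simon \cite{HS85}; see \cite{DJS21,ESV22} for the Bernoulli problem, \cite{IW15} for their use in density bounds, and \cite{CMS23} for their combination with cone splitting.

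\begin{remark}
We do not determine the largest density when $n\ge3$. Nor do we compute $t_*(\gamma)$ for $1/2<\gamma<3/4$, so the scalar double wedge is undecided in part of this interval. We do not prove uniqueness of blow-up limits or $C^1$ regularity of $\Gamma_{\rm reg}$. The Dini condition can be dropped from Theorem~\ref{thm:I} in the plane, but we remove it only in part when $n\ge3$; see Proposition~\ref{prop:C1}.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec:prelim} collects the results that we quote. Theorem~\ref{thm:II} is proved in Section~\ref{sec:nondeg}, and Theorem~\ref{thm:III} in Section~\ref{sec:plane}. The latter starts the induction that yields Theorem~\ref{thm:I} in Section~\ref{sec:density}. Section~\ref{sec:structure} contains the proof of Theorem~\ref{thm:IV}.

\section{Preliminaries}\label{sec:prelim}

A \emph{minimizer in a ball} is an absolute minimizer among nonnegative maps with the same trace. A local minimizer is a minimizer in all sufficiently small balls $B\subset\subset D$ \cite[Lemma~3.3]{DYY26}. We say \emph{flat} when $\Sigma=T$, and \emph{global} for a flat minimizer in every ball. For $x\in\Sigma$, the Weiss energy is
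\[
W_{x,\bu}(r):=r^{-n-2\gamma}J(\bu;B_r(x))-p\,r^{-n-1-2\gamma}\int_{\partial B_r(x)}|\bu|^2\dd\cH^{n-1}.
\]
For a cone $\bv$ we write $\Theta(\bv):=\int_{B_1\cap\Omega_\bv}|x_n|^{2\gamma}\dd x$.

\begin{proposition}[\cite{DYY26}]\label{prop:known}
\leavevmode
\begin{enumerate}[(i)]
\item For bounded $Q$, minimizers are continuous. Their components are subharmonic, and harmonic in $\Omega_\bu$ and in every ball $B$ with $|B\setminus\Omega_\bu|=0$.
\item Let $Q=\dS^\gamma$ with $\Sigma$ closed. If $\bu$ is a minimizer in $B_{5r}(x)$ and $x\in\partial\Omega_\bu$, then $|\nabla\bu|\le C(n,m,\gamma)(\dS(x)+r)^\gamma$ in $B_r(x)$.
\item Let $\Sigma_k\to T$ locally in $C^1$, and let $\bu_k$ be locally uniformly bounded minimizers for the weights $\mathsf d_{\Sigma_k}^\gamma$. Along a subsequence, $\bu_k$ converges locally uniformly and in $W^{1,2}_{\rm loc}$ to a flat minimizer $\bu$, and $\chi_{\Omega_{\bu_k}}\to\chi_{\Omega_\bu}$ in $L^1_{\rm loc}$. Thus Weiss energies converge, also along convergent centers and radii.
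\item For a flat minimizer and $x\in T$, the function $W_{x,\bu}$ is nondecreasing. It is constant on $(0,R)$ only if $\bu$ is $p$-homogeneous about $x$ in $B_R(x)$. In the setting \eqref{eq:Q}, $W_{x,\bu}(r)+\omega(r)$ is nondecreasing for small $r$, where $\omega(0^+)=0$ and $\omega$ is locally independent of the contact point $x$.
\item At a contact point $x_0$, every blow-up limit $\bu_0$ is zero or, up to a rotation, a cone, and $\Theta_\Sigma(\bu;x_0,0^+)=W_{x_0,\bu}(0^+)=\Theta(\bu_0)$. This quantity is upper semicontinuous in $x_0$.
\item Every cone is a finite sum $\sum_\ell\ba_\ell v_\ell$, where $\ba_\ell\in\Sp$, $v_\ell\ge0$, and the sets $\Omega_{v_\ell}$ are the components of its positive set. If $n=2$, each $v_\ell$ is $\Phi$, $\check\Phi$, or, up to reflection in $T$,
\[
\Psi:=p^{-1}\cos^\gamma\beta\;\rho^p\cos(p\varphi)\,\chi_{\{|\varphi|<\beta\}},\qquad\varphi:=\phi-\pi/2 .
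\]
\end{enumerate}
\end{proposition}

These are Lemma~3.1, Remark~3.4, Corollary~3.8, Lemmas~5.1, 5.3 and 6.9, Propositions~5.5 and 5.9, Corollaries~1.16 and 5.6, and Theorem~IV of \cite{DYY26}. We have stated (i)--(iv) in the generality that their proofs give. Those proofs use only an upper bound for $Q$ in (i), the Lipschitz bound for $\dS$ in (ii), uniform bounds and uniform convergence of the weights in (iii), and $x\in\Sigma$ in (iv). We call the functions $v_\ell$ in (vi) the \emph{branches} of the cone.

We also use the classical regularity theory in the following form.

\begin{proposition}[\cite{AC81,KN77}]\label{prop:classical}
Let scalar minimizers $u_k$, for a fixed smooth positive weight $Q$, converge uniformly near $x$ to a minimizer $u$ whose free boundary is smooth near $x$. Then, near $x$ and for large $k$, the sets $\partial\Omega_{u_k}$ are smooth and $|\nabla u_k|=Q$ on them. These sets converge smoothly, and so do the functions $u_k$ up to the free boundary.
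\end{proposition}

Three elementary facts will be used repeatedly. First, let $U\in W^{1,2}(B)$ be continuous, nonnegative, and harmonic in $\{U>0\}$. Testing with $(h-\varepsilon)_+$ gives
\begin{equation}\label{eq:test}
\int_B\nabla U\cdot\nabla h=0\qquad\text{whenever }h\in W_0^{1,2}(B),\ 0\le h\le U .
\end{equation}
Second, a global minimizer with a free boundary point satisfies $|\nabla\bu|\le C(1+|x|)^\gamma$. Hence $W_\bu(\infty):=\lim_{r\to\infty}W_{x,\bu}(r)$ is finite and independent of $x\in T$. Third, a map invariant along $e\in T$ is a global minimizer if and only if its restriction to $e^\perp$ is one. For cones this restriction preserves $\Theta/\theta_2$, which is the measure of the positive set for the probability density proportional to $|x_n|^{2\gamma}e^{-|x|^2}$.

\begin{lemma}[Opening the angles]\label{lem:angles}
Let $v_1,\dots,v_L\ge0$ have disjoint positive sets. Let $\ba_\ell\in\Sp$ and $\bb_\ell\in\mathbb S^{m'-1}_+$ satisfy $\bb_k\cdot\bb_\ell\le\ba_k\cdot\ba_\ell$ for all $k,\ell$. If $\sum\ba_\ell v_\ell$ is a global minimizer, then so are $\sum\bb_\ell v_\ell$ and each $v_\ell$.
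\end{lemma}

\begin{proof}
The map $s\bb_\ell\mapsto s\ba_\ell$, $s\ge0$, is well defined and $1$-Lipschitz. By Kirszbraun's theorem and projection onto the orthant, it extends to a $1$-Lipschitz map $F:\R^{m'}\to\R^m_+$ with $F(0)=0$. If $\bw$ is a competitor for $\sum\bb_\ell v_\ell$, then $F(\bw)$ is a competitor for $\sum\ba_\ell v_\ell$, and $J(F(\bw))\le J(\bw)$. Both sums have energy $\sum J(v_\ell)$, so the first assertion follows.

In particular, $(v_1,\dots,v_L)$ is a minimizer. If $w$ is a competitor for $v_1$, then
\[
\sum_\ell J(v_\ell)\le J\bigl((w,v_2,\dots,v_L)\bigr)\le J(w)+\sum_{\ell\ge2}J(v_\ell).
\]
Thus $v_1$ is a minimizer, and the same argument applies to each $v_\ell$.
\end{proof}

\section{Non-degeneracy near contact points}\label{sec:nondeg}

The idea is that a small minimizer can be positive, in the sense of measure, only where $Q$ is small. That set is thin, and subharmonic functions grow very quickly along thin sets.

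\begin{proof}[Proof of Theorem~\ref{thm:II}]
(i) By scaling we take $x=0$ and $r=\lambda=1$. Put $\bw:=\bu\chi_\cO$ and $v:=|\bw|$. Then $v$ is continuous and subharmonic in $B_1$. Let $0\le\zeta\le1$ be Lipschitz with compact support in $B_1$. By \eqref{eq:test}, $\nabla\bw$ is orthogonal in $L^2$ to both $\nabla(\zeta\bw)$ and $\nabla(\zeta^2\bw)$. Comparison with $\bu-\zeta\bw$ therefore gives
\begin{equation}\label{eq:cut}
\int_{\cO\cap\{\zeta=1\}}Q^2\le\int|\nabla(\zeta\bw)|^2=\int v^2|\nabla\zeta|^2 .
\end{equation}

Suppose that $v\le\varepsilon\le1/e$ in $B_1$. Fix $y_0\in\cO\cap B_{1/2}$ and set $M_j:=2^jv(y_0)$. Given $y_j\in B_{5/8}$ with $v(y_j)=M_j$, let $s_j$ be the largest number in $(0,1/8]$ such that $v\le2M_j$ in $B_{s_j}(y_j)$. If $s_j<1/8$, choose $y_{j+1}\in\partial B_{s_j}(y_j)$ with $v(y_{j+1})=M_{j+1}$. We claim that, for $\varepsilon=\varepsilon(n,q,A)$ small,
\begin{equation}\label{eq:sum}
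s_0+\dots+s_N<1/8\qquad\text{whenever }y_0,\dots,y_N\in B_{5/8}\text{ are defined}.
\end{equation}
The construction then continues forever inside $B_{5/8}$. This contradicts $v\le\varepsilon$ and proves (i).

Let $B:=B_{s_j/2}(y_j)$. The mean value inequality and the bound $v\le2M_j$ give $|B\cap\{v>M_j/2\}|\ge|B|/3$. By \eqref{eq:cut}, we also have $\int_{B\cap\cO}Q^2\le2^{n+4}M_j^2s_j^{-2}|B|$. Hence, for a suitable $K=K(n)$, Chebyshev's inequality shows that
\[
F_j:=B\cap\{M_j/2<v\le2M_j\}\cap\{Q\le KM_j/s_j\}
\]
has measure at least $|B|/6$. No point belongs to more than two of the sets $F_j$, so
\[
\sum_{j\le N}s_j^n\Bigl(\log_+\frac{s_j}{KM_j}\Bigr)^q\le C(n)A .
\]
The indices with $s_j\le KM_j^{1/2}$ contribute at most $CK\varepsilon^{1/2}$ to the sum in \eqref{eq:sum}. For the other indices, the logarithm above is at least $L_j/2$, where $L_j:=\log(1/M_j)$. The numbers $L_j$ are at least $\log(1/\varepsilon)$ and are spaced by $\log2$. Since $q>n-1$, H\"older's inequality bounds the contribution of these indices by
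\[
\Bigl(\sum s_j^nL_j^q\Bigr)^{\frac1n}\Bigl(\sum L_j^{-\frac q{n-1}}\Bigr)^{\frac{n-1}n}\le C(n,q)A^{\frac1n}\Bigl(\log\frac1\varepsilon\Bigr)^{\frac{n-1-q}n}.
\]
Both contributions tend to zero with $\varepsilon$, which proves \eqref{eq:sum}.

(ii) By Kirszbraun's theorem as in Lemma~\ref{lem:angles}, or simply by setting the other components to zero, it suffices to treat $m=1$. Let $\psi$ be the first Dirichlet eigenfunction of the unit ball of $\R^{n-1}$, with maximum $1$ and eigenvalue $k^2$. For small $h>0$, let $G:=B_1\cap\{|x'|<h\}$, where $x=(x',x_n)$. Set $Q=e^{-2k/h}$ in $G$ and $Q=1$ elsewhere. Then $\int_{B_1}(\log(1/Q))^{n-1}\le C(n)$.

Let $u$ be a minimizer in $B_1$ with constant boundary value $h$, so that $u\le h$. Let $\tilde u$ be its harmonic replacement in $G$. Minimality and Poincar\'e's inequality give $\int_G(\tilde u-u)^2\le Ce^{-4k/h}$. The maximum principle gives
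\[
\tilde u\ge h\,\psi(x'/h)\,\frac{\cosh(kx_n/h)}{\cosh(k/h)},\qquad\text{so}\qquad\int_{B_{h/2}}\tilde u^2\ge ch^{n+2}e^{-2k/h}.
\]
For small $h$ it follows that $u\not\equiv0$ in $B_{1/2}$, although $\sup u\le h\to0$.

(iii) Fix a large integer $N=N(n,\sigma)$. Among the $N^n$ congruent subcubes of any small cube, porosity provides one whose distance from $\Sigma$ exceeds its side. Iterating, we find $\alpha>0$ such that, for all small balls,
\begin{equation}\label{eq:tube}
|B_r(x)\cap\{\dS<sr\}|\le Cs^\alpha r^n,\qquad0<s<1 .
\end{equation}
Thus (i) applies with $q=n$ and $\lambda=r^\gamma$, and it gives
\begin{equation}\label{eq:nondeg}
\sup_\cO|\bu|\ge cr^p\quad\text{for every component $\cO$ of $\Omega_\bu\cap B_r(x)$ that meets $B_{r/2}(x)$}.
\end{equation}
If $x$ is a contact point, then $|\nabla\bu|\le Cr^\gamma$ in $B_r(x)$, so each such component has measure at least $c'r^n$. This bounds their number. Choosing $s$ in \eqref{eq:tube} with $Cs^\alpha\le c'/2$ gives the density bound.
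\end{proof}

\begin{corollary}[Convergence of free boundaries]\label{cor:conv}
Let $\bu_k\to\bu$ as in Proposition~\ref{prop:known}\textup{(iii)}.
\begin{enumerate}[(i)]
\item If $K$ is compact and disjoint from $\overline{\Omega_\bu}$, then $\bu_k\equiv0$ near $K$ for large $k$. Limits of free boundary points of $\bu_k$ are free boundary points of $\bu$.
\item If $\bu$ is a wedge, the contact sets of $\bu_k$ converge to its edge, locally in the Hausdorff sense.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{eq:nondeg} and uniform convergence. For (ii), let $\bu=\ba\Phi$, let $y$ lie on the edge, and let $\varepsilon>0$. For large $k$, we have $\bu_k\ne0$ near $y+\varepsilon e_1$ and $\bu_k\equiv0$ near $y-\varepsilon e_1$. A short curve in $\Sigma_k$ joining these two neighborhoods contains a contact point. The opposite inclusion follows from (i).
\end{proof}

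\section{The planar cones}\label{sec:plane}

In this section $n=2$, $Q=|x_2|^\gamma$ and $z=x_1+ix_2$.

\subsection{Single sectors}

For a bounded vector field $X$ and a scalar $w\ge0$,
\begin{equation}\label{eq:calib}
J(w;B)=\int_{B\cap\Omega_w}\bigl(|\nabla w-X|^2+Q^2-|X|^2\bigr)+2\int_BX\cdot\nabla w .
\end{equation}
The last term does not change when $w$ is modified inside a region where $\dv X=0$.

\begin{lemma}\label{lem:wedge}
Every wedge is a global minimizer.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:angles} it suffices to treat $\Phi$. Let $\psi:=\rho^pg(\phi)$, where $g$ is odd and
\[
g=\kappa\sin p\phi\ \text{ on }[0,\beta],\qquad g=\kappa\ \text{ on }[\beta,\tfrac\pi2],\qquad g=\min\{\kappa,p^{-1}\sin^p\phi\}\ \text{ on }[\tfrac\pi2,\pi].
\]
Then $\psi$ is locally Lipschitz, and $X:=(\partial_2\psi,-\partial_1\psi)$ is divergence free. In $S$ we have $X=\nabla\Phi$ and $|X|=\rho^\gamma\sin^\gamma\beta\ge Q$. Outside $S$ there are two cases. Where $|g|=\kappa$, we have $|\sin\phi|\ge\sin\beta$, so $|X|\le Q$. Elsewhere $|\psi|=|x_2|^p/p$, so $|X|=Q$. Hence the first integral in \eqref{eq:calib} is at least $\int_{B\cap S}(Q^2-|X|^2)$, with equality for $w=\Phi$.
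\end{proof}

\begin{lemma}\label{lem:stokes}
The function $\Psi$ is not a global minimizer.
\end{lemma}

\begin{proof}
Fix $\beta<\beta'<\min\{\pi/2,2\beta\}$, and let $\tilde\Psi$ be the harmonic continuation of $\Psi|_{\Omega_\Psi}$ to $\{|\varphi|<\beta'\}$. Let $\zeta=\zeta(\rho)\ge0$ be smooth with compact support in $(0,\infty)$. Set $w:=(\tilde\Psi+\varepsilon\zeta)_+$ in this larger sector and $w:=0$ elsewhere. For small $\varepsilon>0$, formula \eqref{eq:calib} with $X=\nabla\tilde\Psi$ gives
\[
J(w)-J(\Psi)=\varepsilon^2\int_{\Omega_w}|\nabla\zeta|^2+\int_{\Omega_w\setminus\Omega_\Psi}\rho^{2\gamma}\bigl(\cos^{2\gamma}\varphi-\cos^{2\gamma}\beta\bigr).
\]
The set $\Omega_w\setminus\Omega_\Psi$ is described by $0\le|\varphi|-\beta<\varepsilon\zeta\rho^{-p}\cos^{-\gamma}\beta+O(\varepsilon^2)$. Therefore
\[
J(w)-J(\Psi)=2\varepsilon^2\int_0^\infty\bigl(\beta\rho^2\zeta'^2-\gamma\tan\beta\;\zeta^2\bigr)\frac{\mathrm d\rho}\rho+O(\varepsilon^3).
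\]
The integral is negative for $\zeta=\zeta_0(L^{-1}\log\rho)$, with $\zeta_0\not\equiv0$ fixed and $L$ large.
\end{proof}

\subsection{A family of hyperbolic necks}

Fix a double wedge $\bu_0=\ba\Phi+\bb\check\Phi$, and put $t:=\ba\cdot\bb\in[0,1]$. For $\lambda>0$, the map $z=\lambda\sinh(\xi+i\eta)$ sends the strip $\{|\eta|<\beta\}$ conformally onto
\[
H_\lambda:=\{\sigma<\lambda^2\},\qquad\sigma(z):=\frac{x_2^2}{\sin^2\beta}-\frac{x_1^2}{\cos^2\beta}.
\]
Note that $\Omega_{\bu_0}=\{\sigma<0\}$. In $H_\lambda$ let $Z:=\frac12(z+\sqrt{z^2+\lambda^2})=\frac\lambda2e^{\xi+i\eta}$, and define
\begin{equation}\label{eq:fg}
f_\lambda:=\kappa\re Z^p,\qquad g_\lambda:=\kappa(\lambda/2)^{2p}\re Z^{-p},\qquad\bU_\lambda:=\ba f_\lambda+\bb g_\lambda .
\end{equation}
Thus $f_\lambda=\kappa(\lambda/2)^pe^{p\xi}\cos p\eta$ and $g_\lambda(z)=f_\lambda(-z)$. Both functions are positive and harmonic in $H_\lambda$ and vanish on $\partial H_\lambda$. We extend them by zero. The formulas \eqref{eq:fg} are smooth in $(z,\lambda)$ up to $\partial H_\lambda$.

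Since $|\arg\cosh(\xi+i\eta)|\le|\eta|$ and $p|\eta|<\pi/2$,
\[
\partial_\lambda f_\lambda=\frac{\kappa p}2\re\frac{Z^\gamma}{\cosh(\xi+i\eta)}>0\qquad\text{in }H_\lambda .
\]
Hence $\bU_\lambda$ is nondecreasing in $\lambda$. As $\lambda\to0$, it converges pointwise to $\bU_0:=\bu_0$. As $\lambda\to\infty$, both $f_\lambda$ and $g_\lambda$ tend to infinity locally uniformly.

Set
\[
R(\xi):=2\cosh2\xi+2\cos2\beta,\qquad P(\xi):=(2\cosh\xi)^{2\gamma}R(\xi)-2\cosh2p\xi .
\]
On $\partial H_\lambda$ we have $|x_2|=\lambda\sin\beta\cosh\xi$ and $|\partial_\xi z|^2=(\lambda/2)^2R(\xi)$. This gives
\begin{equation}\label{eq:defect}
Q^2-|\nabla\bU_\lambda|^2=\Bigl(\frac{\lambda\sin\beta}2\Bigr)^{2\gamma}\,\frac{P(\xi)-2t}{R(\xi)}\qquad\text{on }\partial H_\lambda .
\end{equation}

\begin{lemma}\label{lem:P}
We have $P<0$ if $\gamma<1/2$, and $P\equiv0$ if $\gamma=1/2$. If $\gamma>1/2$, then $P\ge2(1+2\cos2\beta)>0$. If $\gamma\ge3/4$, then $P\ge2$. In all cases $|P|\le Ce^{2\gamma|\xi|}$, with $C$ locally bounded in $\gamma$.
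\end{lemma}

\begin{proof}
Let $\tau:=e^{-2|\xi|}\in(0,1]$ and $k:=1+2\cos2\beta$. The number $k$ has the sign of $\gamma-1/2$, and
\[
\tau^pP=(1+\tau)^{2\gamma-1}(1+k\tau+k\tau^2+\tau^3)-1-\tau^{2p}.
\]
The right side is $O(\tau)$, which gives the growth bound. It vanishes if $\gamma=1/2$. If $\gamma<1/2$, the product is less than $1+\tau^3\le1+\tau^{2p}$. If $\gamma>1/2$, the right side is at least $k\tau(1+\tau)\ge2k\tau^{3/2}\ge2k\tau^p$.

If $\gamma\ge3/4$, then $k>0.55$ and $(1+\tau)^{2\gamma-1}\ge1+0.4\tau$. Expanding the product and using the weighted arithmetic--geometric mean inequality, we get
\[
\tau^pP\ge0.95\tau+0.77\tau^2+0.22\tau^3+0.06\tau^4\ge2\tau^{1.695}\ge2\tau^p .\qedhere
\]
\end{proof}

So for $\gamma=1/2$ and $t=0$, the maps $\bU_\lambda$ are exact solutions of the free boundary problem. This is the source of the threshold.

\begin{lemma}[A sufficient condition]\label{lem:suff}
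If $P\ge2t$ on $\R$, then $\bu_0$ is a global minimizer.
\end{lemma}

\begin{proof}
Let $\bw$ be a competitor in a ball $B$. By truncation we may assume that $\bw$ is bounded, and that $w_i=0$ whenever $a_i=b_i=0$. Put $\bw_\lambda:=\bw\wedge\bU_\lambda$. Then $\bw_\lambda$ has the trace of $\bu_0$, its positive set is $\Omega_\bw\cap H_\lambda$, and $\bw_\lambda=\bw$ for large $\lambda$.

We show that $e(\lambda):=J(\bw_\lambda;B)$ is nondecreasing. Let $\lambda<\mu$ lie in a compact subinterval of $(0,\infty)$, and let $h:=w_{\mu,i}-w_{\lambda,i}$. Then $h\in W^{1,2}_0(B)$ and $0\le h\le U_{\mu,i}$. On $\{h>0\}$ we have $w_{\lambda,i}=U_{\lambda,i}$. By \eqref{eq:test},
\begin{align*}
\int_B\bigl(|\nabla w_{\mu,i}|^2-|\nabla w_{\lambda,i}|^2\bigr)
&=\int_B\bigl(|\nabla h|^2-2\nabla(U_{\mu,i}-U_{\lambda,i})\cdot\nabla h\bigr)\\
&\ge-\int_{\{h>0\}}|\nabla(U_{\mu,i}-U_{\lambda,i})|^2 .
\end{align*}
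Now $\{h>0\}\subset\Omega_\bw\cap H_\mu$, and $|\nabla(\bU_\mu-\bU_\lambda)|\le C(\mu-\lambda)$ in $B\cap H_\lambda$. Summing over $i$ and adding the volume term, we obtain
\[
e(\mu)-e(\lambda)\ge\int_{B\cap\Omega_\bw\cap(H_\mu\setminus H_\lambda)}\bigl(Q^2-|\nabla\bU_\mu|^2\bigr)-C(\mu-\lambda)^2 .
\]
The domain of integration has measure at most $C(\mu-\lambda)$. By \eqref{eq:defect} and smoothness, the integrand is at least $-C(\mu-\lambda)$. Hence $e(\mu)-e(\lambda)\ge-C(\mu-\lambda)^2$, and subdividing $[\lambda,\mu]$ proves monotonicity.

Let $\lambda\to0$. Lower semicontinuity gives $J(\bw_0;B)\le J(\bw;B)$ for $\bw_0=\bw\wedge\bu_0$. Finally, $0\le\bu_0-\bw_0\le\bu_0$, and $|\nabla\bu_0|\ge Q$ in $\Omega_{\bu_0}$. By \eqref{eq:test},
\[
\int_B\bigl(|\nabla\bw_0|^2-|\nabla\bu_0|^2\bigr)=\int_B|\nabla(\bu_0-\bw_0)|^2\ge\int_{B\cap\Omega_{\bu_0}\setminus\Omega_{\bw_0}}Q^2 .
\]
This is the inequality $J(\bu_0;B)\le J(\bw_0;B)$.
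\end{proof}

\begin{lemma}[A necessary condition]\label{lem:nec}
Let $\gamma<1$. If $\bu_0$ is a global minimizer, then
\[
I:=\int_\R\frac{P(\xi)-2t}{R(\xi)}\dd\xi\ge0 .
\]
\end{lemma}

\begin{proof}
The integral converges by Lemma~\ref{lem:P}. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For small $s\ge0$ define
\[
G_s:=B_2\cap\{\sigma<s\zeta^2\},\qquad\bw_s(z):=\bU_{\sqrt s\,\zeta(z)}(z).
\]
Then $\bw_s$ is a competitor with positive set $G_s$. Its gradient is bounded uniformly in $s$ and converges a.e., so $J(\bw_s;B_2)\to J(\bu_0;B_2)$ as $s\to0$.

For $s>0$ the free boundary $\partial G_s\cap B_2$ is smooth. Let $V$ be its outer normal velocity and $\nu$ its outer normal. On this curve $\partial_s\bw_s=-V\partial_\nu\bw_s$, so differentiating and integrating by parts gives
\begin{equation}\label{eq:hadamard}
\frac{\mathrm d}{\mathrm ds}J(\bw_s;B_2)=-2\int_{G_s}\partial_s\bw_s\cdot\Delta\bw_s+\int_{\partial G_s\cap B_2}\bigl(Q^2-|\nabla\bw_s|^2\bigr)V\dd\cH^1 .
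\end{equation}

Consider first the annulus $A:=\overline{B_2}\setminus B_1$. Near $A\cap\overline S$, the function $Z$ is smooth in $(z,\lambda^2)$ up to $\lambda=0$, and it does not vanish. Also $\lambda^{2p}=s^p\zeta^{2p}$ with $p>1$. By \eqref{eq:fg} and symmetry, the formula for $\bw_s$ is therefore a $C^1$ function of $s\ge0$ with values in $C^2$ of a fixed neighborhood of $A\cap\overline{\Omega_{\bu_0}}$. At $s=0$ it is harmonic and satisfies $|\nabla\bw_0|=Q$ on $\partial\Omega_{\bu_0}$. Since $V$ is bounded in $A$, the annulus contributes $O(s)$ to \eqref{eq:hadamard}.

In $B_1$ we have $\bw_s=\bU_{\sqrt s}$, which is harmonic in $G_s$. On each of the two branches of the hyperbola, $V\dd\cH^1=\frac12\sin\beta\cos\beta\dd\xi$. The range of $\xi$ exhausts $\R$ as $s\to0$. Hence \eqref{eq:defect} gives
\[
\frac{\mathrm d}{\mathrm ds}J(\bw_s;B_2)=\sin\beta\cos\beta\Bigl(\frac{\sin\beta}2\Bigr)^{2\gamma}s^\gamma\bigl(I+o(1)\bigr)+O(s).
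\]
If $I<0$, this is negative for small $s$, because $\gamma<1$. That contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
By Lemma~\ref{lem:angles}, each branch of a cone is a scalar minimizer. Part (i) thus follows from Proposition~\ref{prop:known}(vi) and Lemmas~\ref{lem:wedge} and~\ref{lem:stokes}. Part (ii) follows from Lemmas~\ref{lem:P} and~\ref{lem:nec}.

By Lemma~\ref{lem:angles}, minimality of a double wedge depends only on $t$, and it persists when $t$ decreases. The set of minimizing values of $t$ is closed, by compactness. For $\gamma\ge1/2$ it contains $0$, by Lemma~\ref{lem:suff}, so it is an interval $[0,t_*]$. Lemmas~\ref{lem:suff} and~\ref{lem:nec} give
\[
t_*\ge\min\Bigl\{1,\ \frac12\inf P\Bigr\},\qquad\text{and}\qquad t_*\le\frac{\int_\R P/R}{2\int_\R1/R}\quad\text{if }\gamma<1 .
\]
Lemma~\ref{lem:P} and dominated convergence now yield (iii). The assertion on densities follows from Proposition~\ref{prop:known}(v), since blow-up limits are nonzero by Theorem~\ref{thm:II}.
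\end{proof}

\section{The optimal density at contact points}\label{sec:density}

\subsection{The least density of a cone}

Let $\theta_0$ be the infimum of $\Theta$ over scalar cones in $\R^n$. It is attained, by Proposition~\ref{prop:known} and Corollary~\ref{cor:conv}. Lemma~\ref{lem:wedge} gives $\theta_0\le\theta_*$. Since blow-up limits are nonzero,
\begin{equation}\label{eq:Wlower}
W_{y,w}(r)\ge\theta_0\qquad\text{at every contact point $y$ of a flat scalar minimizer $w$}.
\end{equation}
To argue by induction on $n$, we need a cone of least density to have a second contact point. We will create such points by perturbing the cone to one side.

\begin{lemma}\label{lem:multiple}
If $v$ is a scalar cone and $c\in(0,\infty)\setminus\{1\}$, then $cv$ is not a cone.
\end{lemma}

\begin{proof}
Inner variations of $v$ by a field $Y\in C_c^\infty(\R^n\setminus T;\R^n)$ give
\[
\int\bigl(|\nabla v|^2\dv Y-2\langle DY\,\nabla v,\nabla v\rangle\bigr)+\int_{\Omega_v}\dv(Q^2Y)=0 .
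\]
If the same identity holds for $cv$, the last integral vanishes for all $Y$. Then $\chi_{\Omega_v}$ is a.e.\ constant on each side of $T$, and it equals $1$ on at least one side. There $v$ is harmonic and positive, by Proposition~\ref{prop:known}(i). A positive harmonic function on a half-space grows at most linearly along the normal, which contradicts $p>1$.
\end{proof}

\begin{lemma}[One-sided perturbations]\label{lem:perturb}
Let $v$ be a scalar cone with $\Theta(v)=\theta_0$. For $c\in(0,\infty)\setminus\{1\}$ there is a flat minimizer $v^c$ in $B_1$, with trace $cv$, such that
\begin{enumerate}[(i)]
\item $v^c\le cv$ if $c<1$, and $v^c\ge cv$ if $c>1$;
\item $0\notin\partial\Omega_{v^c}$;
\item $v^c\to v$ locally uniformly in $B_1$ as $c\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w$ be any minimizer of $J_Q$ with trace $cv$, and note that $cv$ minimizes $J_{cQ}$. If $c<1$, then
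\[
J_Q(w\wedge cv)+J_{cQ}(w\vee cv)\le J_Q(w)+J_{cQ}(cv).
\]
So $v^c:=w\wedge cv$ is a minimizer of $J_Q$. If $c>1$, the same inequality holds with $\wedge$ and $\vee$ interchanged, and we take $v^c:=w\vee cv$.

(ii) By homogeneity, $\int_{B_1}|\nabla v|^2=p\int_{\partial B_1}v^2$. Hence $W_{0,v^c}(1)\le W_{0,cv}(1)=\theta_0$. If $0$ were a contact point of $v^c$, then \eqref{eq:Wlower} would force $W_{0,v^c}\equiv\theta_0$. Thus $v^c$ would be homogeneous, and so equal to $cv$. This contradicts Lemma~\ref{lem:multiple}.

(iii) Let $\bar v$ be a weak $W^{1,2}(B_1)$ limit along a sequence $c\uparrow1$ or $c\downarrow1$. Extend it by $v$ outside $B_1$. Since $J(\bar v;B_1)\le J(v;B_1)$, it is a global minimizer. By (i), the functions $v$ and $\bar v$ are ordered; call them $w_1\le w_2$. Every component of $\Omega_{w_2}$ is unbounded, by the maximum principle. In such a component $w_2-w_1$ is nonnegative and superharmonic, and it vanishes outside $B_1$. So it vanishes identically, and $\bar v=v$. The functions $v^c$ are uniformly bounded, so Proposition~\ref{prop:known}(iii) gives locally uniform convergence.
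\end{proof}

\begin{proposition}\label{prop:least}
Every cone satisfies $\Theta\ge\theta_*$, with equality only for wedges. A cone with $L$ branches satisfies $\Theta\ge L\theta_*$.
\end{proposition}

\begin{proof}
The branches are scalar cones, by Lemma~\ref{lem:angles}, and their densities add. It therefore suffices to show that a scalar cone $v$ with $\Theta(v)=\theta_0$ is a wedge. For $n=2$ this follows from Theorem~\ref{thm:III}. Let $n\ge3$, and assume the proposition in dimension $n-1$. We first observe:
\begin{quote}
$(*)$ A global scalar minimizer $w$ with $W_w(\infty)\le\theta_0$ and two distinct contact points $y,y'$ is a translate of a wedge.
\end{quote}
Indeed, \eqref{eq:Wlower} makes $w$ homogeneous about both $y$ and $y'$. So $w$ is invariant along $y-y'\in T$. Its cross-section is a cone whose density is at most that of a wedge, and the induction hypothesis applies.

By $(*)$, it remains to rule out that $0$ is the only contact point of $v$. Suppose that it is. As $T\setminus\{0\}$ is connected, there are two cases.
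\begin{enumerate}[(a)]
\item $T\setminus\{0\}\subset\Omega_v$. Put $v_k:=v^{c_k}$ with $c_k\uparrow1$. By Lemma~\ref{lem:perturb}, $v_k\equiv0$ near $0$, while $v_k>0$ on $T\cap\partial B_{1/4}$ for large $k$.
\item $T\setminus\{0\}$ is disjoint from $\overline{\Omega_v}$. Put $v_k:=v^{c_k}$ with $c_k\downarrow1$. By Lemma~\ref{lem:perturb} and Corollary~\ref{cor:conv}, $v_k(0)>0$, while $v_k\equiv0$ near $T\cap\partial B_{1/4}$ for large $k$.
\end{enumerate}
In both cases, every open ray of $T$ issuing from $0$ contains a contact point of $v_k$ in $B_{1/4}$. So the compact set $K_k:=\partial\Omega_{v_k}\cap T\cap\overline{B_{1/2}}$ has positive diameter $r_k$. By Corollary~\ref{cor:conv}, $K_k$ shrinks to $\{0\}$.

Choose $y_k,y_k'\in K_k$ with $|y_k-y_k'|=r_k$. A subsequence of $w_k:=(v_k)_{y_k,r_k}$ converges to a global minimizer $w$, which has a contact point at $0$ and another on $\partial B_1$. For every $R>0$,
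\[
W_{0,w}(R)=\lim_kW_{y_k,v_k}(Rr_k)\le\lim_kW_{y_k,v_k}(1/4)=W_{0,v}(1/4)=\theta_0 .
\]
By $(*)$, $w$ is a wedge. Its edge is unbounded because $n\ge3$. By Corollary~\ref{cor:conv}(ii), $w_k$ has a contact point in $B_4\setminus B_2$ for large $k$. This contradicts $\operatorname{diam}K_k=r_k$.
\end{proof}

\begin{corollary}[A Liouville theorem]\label{cor:liouville}
A global minimizer $\bw$ with $\partial\Omega_\bw\ne\varnothing$ and $W_\bw(\infty)\le\theta_*$ is a wedge translated along $T$.
\end{corollary}

\begin{proof}
A limit of $\bw_{0,R}$ as $R\to\infty$ is nonzero, by Corollary~\ref{cor:conv}(i), and its Weiss energy is constant and at most $\theta_*$. So it is a wedge. By Corollary~\ref{cor:conv}(ii), $\bw$ has a contact point $y$. Then $\theta_*\le W_{y,\bw}\le\theta_*$, so $\bw(y+\cdot)$ is a cone of density $\theta_*$.
\end{proof}

\subsection{The least density is isolated}

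The weight increases across the free boundary of a wedge. This gives a maximum principle for derivatives along $T$, which we use to show that nearby cones are two-dimensional.

\begin{proposition}\label{prop:gap}
There is $\delta=\delta(n,\gamma)>0$ such that every cone with $\Theta<\theta_*+\delta$ is a wedge.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:III} we may assume $n\ge3$. A cone with $\Theta<2\theta_*$ has one branch. So it suffices to consider scalar cones $v_k$, with connected positive sets $\Omega_k$, such that $\Theta(v_k)\to\theta_*$, and to show that $v_k$ is a wedge for large $k$. By Proposition~\ref{prop:least}, after passing to a subsequence and rotating, we have $v_k\to\Phi$.

\emph{Step 1.} Let $c_0:=\frac12\gamma\cos\beta$. For large $k$, the set $\partial\Omega_k\setminus T$ is smooth, and with $\nu$ the outer normal,
\begin{equation}\label{eq:h}
h_k:=\partial_\nu\log\frac{Q}{|\nabla v_k|}\ge\frac{c_0}{|x_n|}\qquad\text{on }\partial\Omega_k\setminus T .
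\end{equation}
Suppose that this fails at points $x^k$. Let $y_k$ be the projection of $x^k$ to $T$, and let $r_k:=|x^k_n|$. A subsequence of $(v_k)_{y_k,r_k}$ converges to a global minimizer $w$ with a free boundary point at $\pm e_n$. Since $W_{y_k,v_k}\le\Theta(v_k)$, we have $W_w(\infty)\le\theta_*$. By Corollary~\ref{cor:liouville}, $w$ is a translated wedge. For a wedge, $|\nabla\Phi|$ depends only on $\rho$, so $|x_n|h=\gamma\cos\beta=2c_0$. The quantity $|x_n|h$ is scale invariant, and Proposition~\ref{prop:classical} gives a contradiction.

\emph{Step 2.} For $e\in T$, the function $\psi:=\partial_ev_k$ is harmonic in $\Omega_k$ and $\gamma$-homogeneous. It extends continuously to $\overline{\Omega_k}$, with value $0$ at contact points, by Proposition~\ref{prop:known}(ii). Moreover,
\begin{equation}\label{eq:robin}
\partial_\nu\psi+h_k\psi=0\qquad\text{on }\partial\Omega_k\setminus T .
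\end{equation}
To see this, note that $F:=\log(Q/|\nabla v_k|)$ vanishes on $\partial\Omega_k\setminus T$, so $\partial_eF=h_k\,e\cdot\nu$ there. On the other hand, $\partial_eQ=0$ and $\nabla v_k=-|\nabla v_k|\nu$. Hence $\partial_eF=\partial_\nu\psi/|\nabla v_k|$ and $\psi=-|\nabla v_k|\,e\cdot\nu$, which gives \eqref{eq:robin}.

\emph{Step 3.} Let $N:=\{\rho<\eta|x|\}$, with $\eta=\eta(n,\gamma)$ small. We claim that
\begin{equation}\label{eq:maxp}
\psi\ge0\ \text{ on }\overline{\Omega_k}\setminus N\quad\Longrightarrow\quad\psi\ge0\ \text{ in }\Omega_k .
\end{equation}
Let $b:=|x|^\gamma-K|x|^{\gamma-2}\rho^2$, where $K:=\gamma(\gamma+n)$. In $N$, for small $\eta$, we have $b\ge|x|^\gamma/2$, $|\nabla b|\le C|x|^{\gamma-1}$, and
\[
\Delta b\le\bigl(\gamma(\gamma+n-2)-4K+C\eta^2\bigr)|x|^{\gamma-2}<0 .
\]
By \eqref{eq:h}, after decreasing $\eta$, we also have
\[
\partial_\nu b+h_kb\ge\Bigl(\frac{c_0}{2\eta}-C\Bigr)|x|^{\gamma-1}>0\qquad\text{on }(N\cap\partial\Omega_k)\setminus T .
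\]
If \eqref{eq:maxp} fails, the $0$-homogeneous function $\psi/b$ attains a negative minimum $-\mu$ over $\overline{\Omega_k}\cap N$. It does so at a point $x$ that is not a contact point. The function $\psi+\mu b\ge0$ vanishes at $x$ and is strictly superharmonic, so $x\notin\Omega_k$. But then \eqref{eq:robin} gives $\partial_\nu(\psi+\mu b)(x)=\mu(\partial_\nu b+h_kb)(x)>0$. This is impossible at a boundary minimum.

\emph{Step 4.} Away from the edge, $\partial_1\Phi=\kappa p\rho^\gamma\cos\gamma\phi>0$ on $\overline S$. By Corollary~\ref{cor:conv} and Proposition~\ref{prop:classical}, it follows that $\partial_1v_k>0$ on the compact set $E_k:=(\overline{\Omega_k}\cap\partial B_1)\setminus N$ for large $k$. In particular, $E_k$ contains no contact point.

For $2\le j\le n-1$, let $s_j$ be the minimum of $\partial_jv_k/\partial_1v_k$ over $E_k$, and put $\psi:=\partial_jv_k-s_j\partial_1v_k$. By \eqref{eq:maxp}, $\psi\ge0$ in $\Omega_k$. Also $\psi$ vanishes at a point of $E_k$. The strong maximum principle, or Hopf's lemma together with \eqref{eq:robin}, gives $\psi\equiv0$. Thus $v_k$ is invariant along $n-2$ independent directions of $T$. Its cross-section is a planar cone with one branch, so $v_k$ is a wedge by Theorem~\ref{thm:III}.
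\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
By \eqref{eq:nondeg}, every blow-up limit at $x_0$ is nonzero. By Proposition~\ref{prop:known}(v), each is a cone whose density is $\Theta_\Sigma(\bu;x_0,0^+)$. Now apply Propositions~\ref{prop:least} and~\ref{prop:gap}. Wedges in $\R^n$ are minimizers because their planar cross-sections are, by Lemma~\ref{lem:wedge}.
\end{proof}

\subsection{Hypersurfaces of class \texorpdfstring{$C^1$}{C1}}

Without the Dini condition there is no monotonicity formula. The gap can take its place.

\begin{proposition}\label{prop:C1}
Let $\Sigma$ be only $C^1$, let $x_0\in\Gamma_\Sigma(\bu)$, and write $W:=W_{x_0,\bu}$. Suppose that $n=2$, or that $\liminf_{r\to0}W(r)<\theta_*+\delta$. Then $\Theta_\Sigma(\bu;x_0,0^+)$ exists, and every blow-up limit at $x_0$ is a cone of that density.
\end{proposition}

\begin{proof}
The function $W$ is bounded and continuous for small $r>0$. By Proposition~\ref{prop:known} and Corollary~\ref{cor:conv}, every sequence $r_k\to0$ has a subsequence along which $\bu_{x_0,r_k}$ converges, up to a rotation, to a global minimizer $\bw$ with a contact point at $0$. Moreover, $W(\tau r_k)\to W_{0,\bw}(\tau)$ locally uniformly in $\tau>0$. If $W(0^+)$ exists, every such $\bw$ has constant Weiss energy, and the conclusion follows.

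Otherwise, let $\liminf W<c<\limsup W$. Choose $s_k\to0$ with $W(s_k)\to\limsup W$, and let $r_k>s_k$ be the first radius with $W(r_k)=c$. Then $r_k\to0$. Since $W_{0,\bw}$ is nondecreasing, we must have $s_k/r_k\to0$. Hence $W_{0,\bw}\ge c=W_{0,\bw}(1)$ on $(0,1)$. So $W_{0,\bw}(0^+)=c$, and $c$ is the density of a cone. Thus the densities of cones fill the interval $(\liminf W,\limsup W)$. This contradicts Theorem~\ref{thm:III} if $n=2$, and Propositions~\ref{prop:least} and~\ref{prop:gap} if $\liminf W<\theta_*+\delta$.
\end{proof}

\section{Structure of the contact set}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:IV}]
(i) By \cite[Theorem~VI]{DYY26}, the set of contact points of positive density is countably $(n-2)$-rectifiable and has locally finite $\cH^{n-2}$-measure. By Theorem~\ref{thm:I}, this set is all of $\Gamma_\Sigma(\bu)$. The set $\Gamma_{\rm reg}$ is relatively open, by the gap and upper semicontinuity.

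Let $x_0\in\Gamma_{\rm reg}$, let $x_k\to x_0$ be contact points, and let $r_k\to0$. If $\bw$ is a limit of $\bu_{x_k,r_k}$, then Proposition~\ref{prop:known}(iv) gives $W_\bw(\infty)\le W_{x_0,\bu}(s)+\omega(s)$ for all small $s$. So $W_\bw(\infty)\le\theta_*$, and $\bw$ is a wedge. By Corollary~\ref{cor:conv}, the rescaled contact sets converge to its edge. Therefore, for every $\varepsilon>0$, all contact points $x$ near $x_0$ and all small $r$, the set $\Gamma_\Sigma(\bu)\cap B_r(x)$ is within Hausdorff distance $\varepsilon r$ of an $(n-2)$-disk of radius $r$ centered at $x$. By Reifenberg's topological disk theorem \cite{Rei60}, $\Gamma_\Sigma(\bu)$ is a topological $(n-2)$-manifold near $x_0$.

(ii) By Theorem~\ref{thm:II}(iii), only finitely many components of $\Omega_\bu\cap B_r(x_0)$ meet $B_{r/2}(x_0)$. So $\mathscr C_\bu(x_0;r)=\{\cO_1,\dots,\cO_L\}$ with $L\ge1$, and these sets cover $\Omega_\bu$ near $x_0$. Along a blow-up sequence with limit $\bu_0$, the rescalings of $|\bu|\chi_{\cO_j}$ are locally equi-Lipschitz. After passing to a subsequence, they converge to functions $w_j$ with $\sum w_j=|\bu_0|$ and $w_iw_j=0$ for $i\ne j$. By \eqref{eq:nondeg}, no $w_j$ vanishes identically. Hence $\bu_0$ has at least $L$ branches, and Proposition~\ref{prop:least} gives $L\theta_*\le\Theta(\bu_0)$.

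If $L=1$, every $u_i$ that is positive on $\cO_1$ satisfies $\{u_i>0\}=\Omega_\bu$ near $x_0$. So $L\ge2$ at a branching point.

(iii) The set $\Gamma_{\rm sing}$ is defined by the inequality $W_{x,\bu}(0^+)\ge\theta_*+\delta$. By Proposition~\ref{prop:known}(iii)--(iv) and Corollary~\ref{cor:conv}, limits of singular points under blow-up are singular. Federer's dimension reduction therefore applies; see \cite[Chapter~10]{Vel23}. It shows that if $\dim_\cH\Gamma_{\rm sing}>n-3$, or if $n=2$ and $\Gamma_{\rm sing}\ne\varnothing$, then some cone of density greater than $\theta_*$ is invariant along $n-2$ directions of $T$. For $\gamma<1/2$, Theorem~\ref{thm:III} excludes such a cone.

For $\gamma\ge1/2$ and $m\ge2$, the map $(\Phi,\check\Phi,0,\dots,0)$ is a global minimizer, by Theorem~\ref{thm:III}. Every point of $\{\rho=0\}$ is a branching point for it.

(iv) The statement is local, so we may write $\Sigma=\{x_n=f(x')\}$ with $|\nabla f|\le1/10$. For a cube $I\subset\R^{n-1}$ of side $\ell$, set
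\[
I^*:=\{x'\in I,\ |x_n-f(x')|\le\ell\}.
\]
Call $I$ \emph{bad} if $I^*$ meets $\partial\Omega_\bu$. Subcubes of a cube that is not bad are not bad.

There is an integer $N$ such that, for every sufficiently small cube, at least one of its $N^{n-1}$ congruent subcubes is not bad. Otherwise, rescaling and Corollary~\ref{cor:conv} would give a flat minimizer whose contact set contains an $(n-1)$-dimensional disk, contrary to (i).

Start from a cube $I_0$ of side $2R$ with $B_R(x_0)\subset I_0^*$. The $j$-th generation then contains at most $(N^{n-1}-1)^j$ bad cubes. By \cite[Lemma~4.1]{DYY26}, a small ball of radius $s$, on whose double the ratio $\sup Q/\inf Q$ is bounded, carries free boundary measure at most $Cs^{n-1}$. So for a bad cube $I$ of side $\ell$, the part of $\partial\Omega_\bu\cap I^*$ where $|x_n-f(x')|>\ell/N$ has measure at most $C\ell^{n-1}$. These parts cover $(\partial\Omega_\bu\cap I_0^*)\setminus\Sigma$, and $\cH^{n-1}(\Gamma_\Sigma(\bu))=0$ by (i). Hence
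\[
\cH^{n-1}\bigl(\partial\Omega_\bu\cap B_R(x_0)\bigr)\le CR^{n-1}\sum_{j\ge0}\bigl(1-N^{1-n}\bigr)^j\le C'R^{n-1}.\qedhere
\]
\end{proof}

\end{document}
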